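\documentclass[a4paper,reqno]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\LX}{\mathcal{L}(\mathcal{X})}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\lt}{\underline{T}}
\newcommand{\ut}{\overline{T}}
\newcommand{\lrate}{\underline{Q}}
\newcommand{\urate}{\overline{Q}}
\newcommand{\lE}{\underline{\mathbb{E}}}
\newcommand{\uE}{\overline{\mathbb{E}}}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title{Convergence and Ergodicity of Imprecise Continuous-Time Markov Chains with Countably Many States}
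\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limit behaviour of non-explosive imprecise continuous-time Markov chains on a countable state space, with possibly unbounded rates. The lower expectation of a bounded function converges for every such chain if and only if the function tends to its infimum at infinity. In particular, lower probabilities of finite sets always converge, whereas their upper probabilities can oscillate forever. Our main result is a necessary and sufficient condition for convergence to a unique limiting distribution. It reduces to De Bock's criterion for finite chains and to positive recurrence for precise ones. The deciding quantity is the integral of the worst-case tail of a return time, which can be infinite even if the worst-case mean return time is finite. Foster's criterion therefore fails. We find its replacement: a drift condition $\urate V\leq-\phi(V)$ guarantees ergodicity exactly when $\int_1^\infty dz/(z\phi(z))$ is finite. We also obtain the corresponding rate of convergence.
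\end{abstract}

\section{Introduction}

Let $Q$ be the intensity matrix of a non-explosive Markov chain on a countable state space $\X$, and let $T_t$ be its transition matrix, so that $\frac{d}{dt}T_t=QT_t$ and $T_0=I$. Two classical theorems describe what happens as $t$ grows~\cite{Anderson,Chung}. The first, due to L\'evy, says that $T_t(x,y)$ always converges. The second says that the limit is a probability distribution, the same for all $x$, if and only if some state is reached almost surely from everywhere and has a finite mean return time. In applications, this is usually verified with Foster's criterion, which asks for a function $V\geq1$ such that $QV\leq-1$ outside a finite set~\cite{Foster,MeynTweedie}.

This paper establishes what becomes of these results when the rates are only partly known. The matrix $Q$ is then replaced by a set $\QQ$ of intensity matrices, within which it may vary over time. The resulting model is an imprecise continuous-time Markov chain~\cite{Krak,Skulj}. The tightest lower bound on the expectation of $f(X_t)$ is the solution $\lt_tf$ of
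\begin{equation}\label{eq:ode}
\frac{d}{dt}\lt_tf=\lrate\,\lt_tf,\qquad\lt_0f=f,
\end{equation}
where the lower transition rate operator $\lrate$ is the lower envelope of $\QQ$.

For finite $\X$, De Bock~\cite{DeBock16} characterised the operators $\lrate$ for which $\lt_tf$ always tends to a constant. He also conjectured that $\lt_tf$ converges without any condition on $\lrate$, and proved this in the published version~\cite{DeBock17}. Queues and population models, however, have infinitely many states. There, probability can escape to infinity, and reachability no longer decides the matter. We prove three results for this setting.

The first, Theorem~\ref{theo:convergence}, identifies the functions $f$ for which $\lt_tf$ converges regardless of $\lrate$. It shows that exactly half of L\'evy's theorem survives: the lower probability of a state always converges, and its upper probability need not.

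The second, Theorem~\ref{theo:ergodic}, is our main result. It gives a necessary and sufficient condition for the existence of a unique limiting distribution. For irreducible chains, the condition is that for some finite set $F$,
\begin{equation}\label{eq:informal}
\int_0^\infty\big(\text{largest rate at which excursions from $F$ longer than $t$ start}\big)\,dt<\infty.
\end{equation}
The order of operations matters here. Maximising after integrating would give a worst-case mean return time, and that is the wrong quantity. To keep the chain away from $F$ at one given time, one can choose at each earlier moment the rates that suit the time that is left, and these separate chances add up. Example~\ref{ex:ladder} has a single imprecise state. All its compatible homogeneous chains are positive recurrent, with uniformly tight stationary distributions, and yet the upper probability of lying outside any given finite set tends to one.

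The third result, Theorem~\ref{theo:drift} together with Proposition~\ref{prop:sharp}, determines which drift conditions take the place of Foster's, and how fast the convergence then is.

Earlier work on the limit behaviour of imprecise chains deals mostly with finite state spaces; see~\cite{ErreygersDeBock} for rates, and~\cite{Akian,DeBockErreygersPersiau,Sangalli} for discrete time. For countable state spaces, Erreygers constructed the semigroups and the associated processes~\cite{ErreygersUC,ErreygersPaths}. Sufficient conditions for convergence are known for dissipative $G$-diffusions~\cite{Hu}. The theory of Markov decision processes offers Lyapunov conditions under which time averages or relative value functions converge~\cite{Cavazos,Guo,Hordijk}, but these are different quantities from the marginal bounds $\lt_tf$. We know of no earlier necessary and sufficient condition on an infinite state space. Condition~\eqref{eq:informal} does have relatives. Domination by an integrable tail is a familiar hypothesis for time-inhomogeneous regeneration~\cite[Chapter~10]{Thorisson}, and integrals of upper tail probabilities govern the strong law of large numbers under sublinear expectations~\cite{Zhang}.

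The paper is organised as follows. Section~\ref{sec:prelim} fixes notation and recalls the classical limit theorem. Sections~\ref{sec:rate} and~\ref{sec:ode} introduce lower transition rate operators on countable spaces and solve Equation~\eqref{eq:ode}. Sections~\ref{sec:convergence}, \ref{sec:ergodic} and~\ref{sec:drift} present the three results in turn, and Section~\ref{sec:conclusions} lists some open problems. Proofs are collected in Appendix~\ref{app}, section by section.

\section{Preliminaries}\label{sec:prelim}

The state space $\X$ is finite or countably infinite. We write $\LX$ for the bounded real functions on $\X$, $\norm{\cdot}$ for the supremum norm, $\ind{A}$ for the indicator of $A\subseteq\X$ and $A^c$ for its complement. Limits of functions are pointwise. Convergence is \emph{bounded} if the functions are also uniformly bounded. A function $V\colon\X\to[1,\infty)$ is \emph{norm-like} if $\{V\leq a\}$ is finite for every real $a$.

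A \emph{lower expectation} is a superadditive, non-negatively homogeneous map $\lE\colon\LX\to\mathbb{R}$ with $\lE(f)\geq\inf f$. Its upper expectation is $\uE(f)\coloneqq-\lE(-f)$. Both are monotone and commute with adding constants~\cite[2.6.1]{Walley}. For every finite $G\subseteq\X$, they satisfy
\begin{equation}\label{eq:tight}
\abs{\lE(f)-\lE(g)}\leq\uE(\abs{f-g})\leq\norm{\ind{G}(f-g)}+\norm{f-g}\,\uE(\ind{G^c}).
\end{equation}
We call $\lE$ \emph{tight} if $\uE(\ind{G^c})$ can be made arbitrarily small by choosing $G$ finite. By~\eqref{eq:tight}, a tight lower expectation is continuous under bounded convergence. It is then the lower envelope of a set of probability mass functions, and so deserves to be called an imprecise distribution.

We use the following classical facts~\cite[Section~II.10]{Chung}, \cite[Chapter~5]{Anderson}. Let $X$ be a non-explosive Markov chain with conservative intensity matrix $Q$ and transition matrix $T^Q_t$. Its positive recurrent states, absorbing states included, form disjoint closed communicating classes. Each such class $C$ carries a stationary distribution $\pi_C$ that is strictly positive on $C$. Moreover,
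\begin{equation}\label{eq:classical}
\lim_{t\to\infty}T^Q_t(x,y)=\Pi(x,y)\coloneqq
\begin{cases}
P_x(X\text{ hits }C)\,\pi_C(y)&\text{if $y$ lies in such a class $C$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\section{Lower transition rate operators}\label{sec:rate}

A \emph{row at $x$} is a vector $q\in\ell^1(\X)$ that sums to zero and has $q(y)\geq0$ for all $y\neq x$. We write $q\cdot f\coloneqq\sum_yq(y)f(y)$.

\begin{definition}[Lower transition rate operator]
For each $x\in\X$, let $\QQ_x$ be a non-empty convex set of rows at $x$ that is compact in $\ell^1(\X)$. The corresponding lower and upper transition rate operators are given, for $f\in\LX$, by
\[
\lrate f(x)\coloneqq\min_{q\in\QQ_x}q\cdot f
\quad\text{and}\quad
\urate f(x)\coloneqq\max_{q\in\QQ_x}q\cdot f.
\]
We let $\QQ$ be the set of matrices whose row at $x$ lies in $\QQ_x$ for every $x$.
\end{definition}

For finite $\X$, these are the operators of~\cite{DeBock16}. For a function $U$ that is only bounded below, we put $\urate U(x)\coloneqq\sup_{q\in\QQ_x}q\cdot U$, which may be $+\infty$. The following properties are immediate; the last one holds because compact subsets of $\ell^1$ have uniformly small tails.
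\begin{enumerate}[label=R\arabic*:,ref=R\arabic*]
\item\label{R:mixed} $\lrate f+\lrate g\leq\lrate(f+g)$ and $\urate f+\lrate g\leq\urate(f+g)\leq\urate f+\urate g$;
\item\label{R:max} if $f\leq g$ and $f(x)=g(x)$, then $\urate f(x)\leq\urate g(x)$;
\item\label{R:cont} $f\mapsto\urate f(x)$ is continuous under bounded convergence.
\end{enumerate}
The exit rates $\lambda_x\coloneqq\max_{q\in\QQ_x}\abs{q(x)}$ are finite, but need not be bounded in $x$.

\begin{definition}[Non-explosiveness]
The operator $\lrate$ is non-explosive if $\urate W\leq cW$ for some norm-like function $W$ and some $c\geq0$.
\end{definition}

For a single matrix, this is Chen's criterion~\cite{Chen}, which is necessary as well as sufficient for non-explosion~\cite{Spieksma}.

\begin{proposition}\label{prop:bounded}
If $\sup_x\lambda_x<\infty$, then $\lrate$ is non-explosive.
\end{proposition}

From here on, \emph{all lower transition rate operators are assumed to be non-explosive}.

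Following~\cite{DeBock16}, we call $y$ \emph{upper reachable} from $x$ if there is a path $x=x_0,\dots,x_n=y$, with $n\geq0$, such that $\urate\ind{x_k}(x_{k-1})>0$ for $1\leq k\leq n$. The operator is \emph{irreducible} if this holds for all $x$ and $y$. A non-empty finite set $F$ is \emph{connected} if each of its states is upper reachable from every other along a path inside $F$. By adding paths, any non-empty finite set of mutually upper reachable states can be enlarged to a connected one.

We also fix a matrix $Q^*\in\QQ$ such that $Q^*(x,y)>0$ whenever $\urate\ind{y}(x)>0$. Its row at $x$ is obtained as a countable convex combination, with positive weights, of rows that attain these maxima. Upper reachability is then ordinary accessibility for $Q^*$.

\section{The differential equation and its stopped versions}\label{sec:ode}

Below, a time-dependent function $u(t)\colon\X\to\mathbb{R}$ is always continuously differentiable in $t$ at each state. We call it a \emph{subsolution} at $(t,x)$ if $u'(t)(x)\leq\urate u(t)(x)$, and a \emph{supersolution} if the reverse inequality holds. The next two propositions are of a standard kind; compare~\cite{ErreygersUC,Guo}.

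\begin{proposition}[Comparison]\label{prop:comparison}
Let $u$ be bounded and $U$ bounded below on bounded time intervals, with $u(t_0)\leq U(t_0)$. Suppose that $u$ is a subsolution and $U$ a supersolution at every $(t,x)$ with $t>t_0$ and $u(t)(x)>U(t)(x)$. Then $u(t)\leq U(t)$ for all $t\geq t_0$.
\end{proposition}

\begin{proposition}\label{prop:existence}
For every $f\in\LX$, Equation~\eqref{eq:ode} has a unique bounded solution $\lt_tf$. Let $\ut_tf\coloneqq-\lt_t(-f)$. Then:
\begin{enumerate}[label=\emph{T\arabic*:},ref=T\arabic*]
\item\label{T:semi} $\lt_{t+s}=\lt_t\lt_s$;
\item\label{T:tight} $f\mapsto\lt_tf(x)$ is a tight lower expectation;
\item\label{T:between} $\lt_tf\leq T^Q_tf\leq\ut_tf$ for all $Q\in\QQ$;
\item\label{T:reach} if $\ut_t\ind{y}(x)>0$, then $y$ is upper reachable from $x$;
\item\label{T:sup} if the exit rates are bounded, $\ut_tf(x)$ is the supremum of $E_x(f(X_t))$ over all Markov chains with a piecewise constant intensity matrix in $\QQ$.
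\end{enumerate}
\end{proposition}

Return times enter through stopping. For $A\subseteq\X$, replace $\QQ_x$ by $\{0\}$ for all $x\in A$. The new operator is again non-explosive, and we denote its upper semigroup by $\ut^A_t$. The function
\[
v_A(t)\coloneqq\ut^A_t\ind{A^c}
\]
is the upper probability that $A$ has not been hit by time $t$. It vanishes on $A$ and solves $v_A'=\urate v_A$ on $A^c$. It is non-increasing in $t$, by~\ref{T:semi} and because $v_A(t)\leq\ind{A^c}$.

\begin{definition}[Upper tail integral]
For a non-empty finite set $F$, let
\[
\gamma_F(t)\coloneqq\max_{x\in F}\urate v_F(t)(x)=\max_{x\in F}\max_{q\in\QQ_x}\sum_{y\notin F}q(y)\,v_F(t)(y),
\qquad
m_F\coloneqq\int_0^\infty\gamma_F(t)\,dt.
\]
\end{definition}

The number $m_F\in[0,\infty]$ is the integral in~\eqref{eq:informal}. For a precise chain, $m_{\{o\}}$ is the exit rate of $o$ times the mean duration of an excursion from $o$.

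\section{Convergence for lower transition rate operators}\label{sec:convergence}

We first ask when $\lt_tf$ has a limit, constant or not.

\begin{theorem}\label{theo:convergence}
For any $f\in\LX$, the following are equivalent:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\lim_{t\to\infty}\lt_tf$ exists for every lower transition rate operator on $\X$;
\item for every $\delta>0$, the set $\{f>\inf f+\delta\}$ is finite.
\end{enumerate}
\end{theorem}

If $\X$ is finite, condition~(ii) is vacuous and we recover the convergence theorem of~\cite{DeBock17}. In general, $\lt_t\ind{F}$ converges for every finite set $F$. The theorem does not cover $-\ind{F}$ when $\X$ is infinite, and the following example shows why.

\begin{example}\label{ex:tunnels}
Let $L_k\coloneqq2^{k^3}$ and $p_k\coloneqq1/((e-1)k!)$ for $k\geq1$. The states are $o$ and the pairs $(k,i)$ with $1\leq i\leq4L_k$; those with first coordinate $k$ form the $k$-th tunnel. From $o$, the chain jumps to $(k,4L_k)$ at rate $p_k$. From $(k,i)$, it jumps at rate one to $(k,i-1)$, where $(k,0)$ means $o$. If $i\leq3L_k$, it may instead take a shortcut and jump at rate one to $o$; the set of rows is then the segment between these two options.
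\end{example}

\begin{proposition}\label{prop:tunnels}
The operator of Example~\ref{ex:tunnels} is irreducible, has exit rates equal to one, and satisfies
\[
\liminf_{t\to\infty}\ut_t\ind{o}(o)=0\quad\text{and}\quad\limsup_{t\to\infty}\ut_t\ind{o}(o)\geq1/e.
\]
\end{proposition}

\section{Ergodicity for lower transition rate operators}\label{sec:ergodic}

We now turn to the existence of a unique limiting distribution.

\begin{definition}[Ergodicity]
The operator $\lrate$ is ergodic if, for every $f\in\LX$, $\lt_tf$ converges to a constant $\lE_\infty(f)$, and the lower expectation $\lE_\infty$ is tight.
\end{definition}

Tightness is automatic for finite $\X$, so this extends the definition in~\cite{DeBock16}. It is not automatic in general, as Example~\ref{ex:ladder} will show.

\begin{theorem}\label{theo:ergodic}
For any lower transition rate operator $\lrate$, the following are equivalent:
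\begin{enumerate}[label=\emph{(\roman*)}]
\item $\lrate$ is ergodic;
\item there is a connected finite set $F$ such that $\inf_{x\in\X}\lim_{t\to\infty}\lt_t\ind{F}(x)>0$;
\item there is a connected finite set $F$ such that $\lim_{t\to\infty}v_F(t)=0$ and $m_F<\infty$.
\end{enumerate}
Conditions \emph{(ii)} and \emph{(iii)} are satisfied by the same sets $F$. If they hold, then for every $x\in\X$,
\[
\lim_{t\to\infty}\ \sup_{0\leq f\leq1}\abs{\lt_tf(x)-\lE_\infty(f)}=0.
\]
\end{theorem}

On a finite state space, $v_F(t)\to0$ forces exponential decay, so $m_F$ is automatically finite. What remains of~(iii) is a connected set that cannot be avoided, and this is De Bock's criterion~\cite{DeBock16}. For a precise chain, (iii) amounts to the classical positive recurrence condition. The set $F$ cannot in general be a singleton, even for finite chains, because each individual state may be avoidable.

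For irreducible operators the statement simplifies, and it yields a dichotomy: either the chain is ergodic, or every finite set has limiting lower probability zero.

\begin{corollary}\label{cor:irreducible}
For an irreducible lower transition rate operator $\lrate$, the following are equivalent:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\lrate$ is ergodic;
\item $m_F<\infty$ for some non-empty finite set $F$;
\item $\lim_{t\to\infty}\lt_t\ind{F}(x)>0$ for some finite set $F$ and some state $x$;
\item some tight lower expectation $\lE$ satisfies $\lE(\lt_tf)=\lE(f)$ for all $t\geq0$ and $f\in\LX$.
\end{enumerate}
In that case, $\lE_\infty$ is the only lower expectation as in \emph{(d)}.
\end{corollary}

For a single state, the link between $m_F$ and the limit can be made quantitative.

\begin{proposition}\label{prop:kac}
For any lower transition rate operator and any state $o$, with $m\coloneqq m_{\{o\}}$,
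\[
e^{-m}\leq\lim_{t\to\infty}\lt_t\ind{o}(o)\leq\frac{1}{1+m}.
\]
For every $m\in(0,\infty)$, neither bound can be improved, even among finite chains.
\end{proposition}

The upper bound is Kac's formula, which is an equality for precise chains. Sangalli, Quaeghebeur and Krak~\cite{Sangalli} recently proved a Kac formula for finite discrete-time imprecise chains. It relates upper expected return times to lower \emph{stationary} probabilities, which describe time averages. The next example shows how far such quantities can be from the limits that we consider.

\begin{example}[The ladder]\label{ex:ladder}
Let $\X=\{0,1,2,\dots\}$ and let $\epsilon_1\geq\epsilon_2\geq\cdots$ be positive numbers that tend to zero. Each state $j\geq1$ jumps to $j-1$ at rate one. The set $\QQ_0$ is the closed convex hull of the rows
\[
(\ind{1}-\ind{0})+\epsilon_k(\ind{k}-\ind{0}),\qquad k\geq1.
\]
It is compact because these rows converge in $\ell^1$. The operator is irreducible and has bounded exit rates.
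\end{example}

\begin{proposition}\label{prop:ladder}
The ladder is ergodic if and only if $\sum_k\epsilon_k<\infty$. For $\epsilon_k=1/(k\ln(k+1))$, it has all of the following properties:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $V(j)\coloneqq j+1$ satisfies $\urate V(j)=-1$ for $j\geq1$, and $\urate V(0)<\infty$;
\item every $Q\in\QQ$ has a unique limiting distribution $\pi$, and $\pi(\{j>n\})\leq1/\ln(n+2)$ for all $n\geq1$;
\item $\lt_tf$ converges to a constant for every $f\in\LX$;
\item $\ut_t\ind{\{j>n\}}\to1$ for every $n$.
\end{enumerate}
\end{proposition}

So Foster's criterion does not imply ergodicity, even when one function $V$ works for all matrices in $\QQ$.

\section{Drift conditions and rates of convergence}\label{sec:drift}

To apply Theorem~\ref{theo:ergodic}, one wants a condition that involves only $\urate$. Let $\phi\colon[1,\infty)\to(0,\infty)$ be continuous and non-decreasing, with $\phi(z)/z$ non-increasing. Define $r$ by $r'=\phi(r)$ and $r(0)=1$, so that
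\begin{equation}\label{eq:dini}
\int_0^\infty\frac{dt}{r(t)}=\int_1^\infty\frac{dz}{z\,\phi(z)}.
\end{equation}

\begin{definition}[Drift condition]
The operator $\lrate$ has $\phi$-drift if there are a norm-like function $V$ and a connected finite set $F$ such that $\urate V<\infty$ on $F$ and $\urate V\leq-\phi(V)$ on $F^c$.
\end{definition}

This condition implies non-explosiveness. Foster's criterion is the case $\phi=1$.

\begin{theorem}\label{theo:drift}
If $\lrate$ has $\phi$-drift and the integral~\eqref{eq:dini} is finite, then $\lrate$ is ergodic. Moreover, there are $C,\kappa>0$ such that for all $x\in\X$ and $t\geq0$,
\begin{equation}\label{eq:rate}
\sup_{0\leq f\leq1}\abs{\lt_tf(x)-\lE_\infty(f)}\leq C\bigg(\frac{V(x)}{r(\kappa t)}+\int_{\kappa t}^\infty\frac{ds}{r(s)}\bigg).
\end{equation}
\end{theorem}

\begin{proposition}\label{prop:sharp}
If the integral~\eqref{eq:dini} is infinite, there is a ladder that has $\phi$-drift and is not ergodic. If it is finite and $r(2t)/r(t)$ is bounded, there are a ladder with $\phi$-drift and a constant $c>0$ for which the left-hand side of~\eqref{eq:rate} at $x=0$ is at least $c\int_t^\infty ds/r(s)$ for all $t\geq1$.
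\end{proposition}

A linear $\phi$ gives exponential convergence. For $\phi(z)=z^a$ with $0<a<1$, the rate is $t^{-a/(1-a)}$, as it is for precise chains~\cite{Douc}. The effect of imprecision shows for $\phi(z)=(\beta+\ln z)^\beta$. Precise chains then converge at the rate $(\ln t)^{-\beta}$ for every $\beta>0$. Imprecise chains need $\beta>1$, and the best general rate is $(\ln t)^{1-\beta}$.

\section{Conclusions}\label{sec:conclusions}

On a countable state space, an imprecise continuous-time Markov chain has a unique limiting distribution exactly when some connected finite set is hit with lower probability one and has a finite upper tail integral. Reachability, which settles the finite case, and mean return times, which settle the precise case, are not enough, even in combination. Without any such condition, lower probabilities of finite sets still converge, but upper probabilities may not.

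Three questions seem natural. First, Proposition~\ref{prop:ladder} shows that $\lt_tf$ can tend to a constant for every $f$ while the limit is not tight, and we have not characterised this weaker property. Second, we do not know whether exponential convergence forces $\gamma_F$ to decay exponentially for some $F$, as Kendall's theorem for precise chains would suggest. Third, on a general state space, finite sets should presumably be replaced by suitable small sets. This would give a Harris-type theorem for sublinear Markov semigroups, diffusions included.

\appendix
\section{Proofs}\label{app}

Throughout, `by comparison' refers to Proposition~\ref{prop:comparison}.

\subsection{Proofs of results in Section~\ref{sec:rate}}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Let $\Lambda\coloneqq\sup_x\lambda_x$. By~\ref{R:cont}, there are finite sets $G_1\subseteq G_2\subseteq\cdots$ with union $\X$ such that $\urate\ind{G_{k+1}^c}\leq2^{-k}$ on $G_k$. The function $W\coloneqq1+\sum_k\ind{G_k^c}$ is norm-like. Fix $x$ and $q\in\QQ_x$, and let $j$ be the first index with $x\in G_j$. Then $q\cdot\ind{G_k^c}$ is at most $0$ for $k<j$, at most $\Lambda$ for $k=j$, and at most $2^{1-k}$ for $k>j$. Hence $\urate W\leq\Lambda+1\leq(\Lambda+1)W$.
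\end{proof}

\subsection{Proofs of results in Section~\ref{sec:ode}}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
Let $W$ be norm-like with $\urate W\leq cW$. Fix $\delta>0$ and let $z(t)\coloneqq u(t)-U(t)-\delta e^{(c+1)t}W$. Then $z(t_0)<0$, and on any bounded time interval $z$ is negative outside a finite set of states. So if $z$ is not always negative, there are a first time $t>t_0$ and a state $x$ with $z(t)(x)=0$. We then have $z(t)\leq0$, $z'(t)(x)\geq0$ and $u(t)(x)>U(t)(x)$. By~\ref{R:max} and subadditivity, which hold row by row for functions that are bounded below,
\[
\urate u(t)(x)\leq\urate U(t)(x)+\delta e^{(c+1)t}cW(x).
\]
It follows that $z'(t)(x)\leq-\delta e^{(c+1)t}W(x)<0$, a contradiction. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
By conjugacy, we may work with $u'=\urate u$. For finite $G$, the equation stopped on $G^c$ is a finite system with a Lipschitz right-hand side, so it has a solution $u_G$ with $u_G(0)=f$. By comparison with constants, $\inf f\leq u_G\leq\sup f$. Hence $\abs{u_G'(t)(x)}\leq2\lambda_x\norm{f}$. Let $G$ increase to $\X$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges at every state, locally uniformly in time. By~\ref{R:cont} and dominated convergence, the limit satisfies $u(t)=f+\int_0^t\urate u(s)\,ds$, and the integrand is continuous. So $u$ is a bounded solution. It is unique by comparison.

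Uniqueness gives~\ref{T:semi} and homogeneity. The sum of two solutions is a supersolution, so $\ut_t$ is subadditive. The supersolution $e^{ct}W/\inf_{G^c}W$ dominates $\ind{G^c}$ at time zero, which gives tightness and hence~\ref{T:tight}.

Every $Q\in\QQ$ is non-explosive, and $T_t^Qf$ is a subsolution. This gives the second inequality in~\ref{T:between}, and the first follows by conjugacy. If $B$ is the set of states that are upper reachable from $x$, then $\urate\ind{B^c}\leq0$. So $\ut_t\ind{B^c}\leq\ind{B^c}$, which gives~\ref{T:reach}.

For~\ref{T:sup}, one inequality follows from~\ref{T:semi} and~\ref{T:between}. For the other, given $g\in\LX$, choose $Q\in\QQ$ with $Qg=\urate g$. Since the rates are bounded, $\ut_hg$ and $T_h^Qg$ both equal $g+h\urate g$ up to $O(h^2\norm{g})$ in norm. Split $[0,t]$ into $n$ steps of length $h$, and make this choice for $g=\ut_{kh}f$ with $0\leq k<n$. The total error is $O(1/n)$.
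\end{proof}

\subsection{Proofs of results in Section~\ref{sec:convergence}}

The first lemma uses a stationary distribution of one compatible matrix as a monotone functional. Such distributions play a similar role in the finite-dimensional theory of Akian and Gaubert~\cite{Akian}.

\begin{lemma}\label{lem:class}
Let $C$ be a positive recurrent class of some $Q\in\QQ$. For every $f\in\LX$, $\lt_tf$ converges on $C$ to a constant, and so does $\ut_tf$.
\end{lemma}
\begin{proof}
Let $u(t)\coloneqq\lt_tf$ and $\pi\coloneqq\pi_C$. By~\ref{T:semi} and~\ref{T:between}, $u(t+s)\leq T^Q_su(t)$. So $\pi\cdot u(t)$ is non-increasing; call its limit $a$. Letting $s\to\infty$ and then $t\to\infty$ in the same inequality gives $\limsup_tu(t)\leq a$ on $C$. By dominated convergence, $\pi\cdot(u(t)-a)^+\to0$. Since $\pi\cdot(u(t)-a)\geq0$, also $\pi\cdot(a-u(t))^+\to0$. As $\pi$ is positive on $C$, we find that $u(t)\to a$ there. The claim for $\ut_t$ follows by conjugacy.
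\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tunnels}]
Irreducibility is clear. We use~\ref{T:sup}. Every row has exit rate one, so each compatible chain jumps at the times of a unit Poisson process. Start in $o$, and let $\sigma_k$ be the first time at which a tunnel with index at least $k$ is entered. Each departure from $o$ leads to such a tunnel with probability at least $p_k$. Each shorter tunnel is left within $4L_{k-1}$ jumps. Hence, uniformly over all compatible chains,
\[
E(\sigma_k)\leq(1+4L_{k-1})/p_k=o(L_k).
\]

To be in $o$ at time $L_k/2$, either $\sigma_k$ must exceed $L_k/2$, or at least $L_k$ jumps must have occurred by then. Both probabilities tend to zero uniformly, so $\ut_{L_k/2}\ind{o}(o)\to0$.

Now let $t\coloneqq2L_k$. Consider the chain that takes no shortcut before time $t-1$, and takes every available shortcut afterwards. The tunnel entered at time $\sigma_k$ has index $k$ with probability $p_k/\sum_{j\geq k}p_j\to1$. The number of jumps in $(\sigma_k,t-1]$, divided by $L_k$, tends to $2$ in probability. So with probability tending to one, the state at time $t-1$ is $(k,i)$ with $1\leq i\leq3L_k$. Independently, with probability $1/e$, exactly one jump occurs in $(t-1,t]$. The chain is then in $o$ at time $t$.
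\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:convergence}]
(ii)$\Rightarrow$(i). We may assume that $\inf f=0$. Let $u(t)\coloneqq\lt_tf\geq0$ and $g\coloneqq\liminf_tu(t)$. The functions $g_t\coloneqq\inf_{t'\geq t}u(t')$ increase to $g$, and $\lt_sg_t\leq g$ by~\ref{T:semi}. Hence $\lt_sg\leq g$ by~\ref{T:tight}, and differentiating at $s=0$ gives $\lrate g\leq0$.

Choose $Q\in\QQ$ with $Qg=\lrate g$. By comparison for this single matrix, $T^Q_tg\leq g$. Let $X$ be the chain with intensity matrix $Q$, let $R$ be its set of positive recurrent states, and let $\Pi$ be as in~\eqref{eq:classical}. By Fatou's lemma, $\Pi g\leq g$. By Lemma~\ref{lem:class}, $u(s)\to g$ on $R$.

Fix $s\geq0$. We have $u(t+s)\leq T_t^Qu(s)$, and on $R^c$ we bound $u(s)$ by $T^Q_sf$. This gives
\begin{equation}\label{eq:split}
u(t+s)(x)\leq E_x\big(u(s)(X_t);X_t\in R\big)+E_x\big(f(X_{t+s});X_t\notin R\big).
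\end{equation}
As $t\to\infty$, the probability $P_x(X_t\in R)$ increases to $\sum_y\Pi(x,y)$. By Scheff\'e's lemma, the first term in~\eqref{eq:split} therefore tends to $\Pi u(s)(x)$. The second term is at most
\[
\norm{f}\big(P_x(X_{t+s}\in R)-P_x(X_t\in R)\big)+\sum_{y\notin R}T^Q_{t+s}(x,y)f(y).
\]
The difference of probabilities tends to zero. So does the sum, by~\eqref{eq:classical} and~(ii). Thus $\limsup_tu(t)\leq\Pi u(s)$ for every $s$. Since $\Pi(x,\cdot)$ vanishes outside $R$, letting $s\to\infty$ gives
\[
\limsup_{t\to\infty}u(t)\leq\Pi g\leq g=\liminf_{t\to\infty}u(t).
\]

(i)$\Rightarrow$(ii). Suppose that (ii) fails, so $\X$ is infinite. We construct an operator with bounded rates for which $\lt_tf$ diverges. States that are not mentioned are made absorbing.

If $f$ has no limit at infinity, there are infinite sets $A$ and $B$ with $\sup_Af<\inf_Bf$. Take a sequence of distinct states that consists of blocks of lengths $1!,2!,3!,\dots$, lying alternately in $A$ and $B$. Let a precise chain move along it at rate one. At time $k!/2$, it is in block $k$ with probability tending to one. So the expectation of $f$ does not converge.

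Otherwise, $f$ has a limit $\ell>\inf f$ at infinity. Choose $o$ with $a\coloneqq\ell-f(o)>0$. Identify the tunnel states of Example~\ref{ex:tunnels} with the infinite set $\{\abs{f-\ell}<a/10\}$. Then $\lt_tf(o)$ is within $a/10$ of $\ell-a\ut_t\ind{o}(o)$. Since $1/e>2/10$, it diverges by Proposition~\ref{prop:tunnels}.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:ergodic}}

The first two inequalities below take the place of the classical last-exit decomposition.

\begin{lemma}\label{lem:exit}
Let $F$ be a non-empty finite set, let $x\in F$, and let $h\in\LX$ be non-negative and zero on $F$. Then
\begin{align}
\ut_th&\leq\ut^F_th+\int_0^t\max_{y\in F}\urate\,\ut^F_sh(y)\,ds,\label{eq:exitup}\\
\ut_t\ind{F^c}&\geq v_F(t)+\int_0^t\urate v_F(s)(x)\;\lt_{t-s}\ind{x}\,ds,\label{eq:exitlow}\\
\lt_t\ind{F}&\geq\exp\Big(-\int_0^t\gamma_F(s)\,ds\Big)\big(1-v_F(t)\big).\label{eq:exitexp}
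\end{align}
\end{lemma}
\begin{proof}
Each inequality is an equality at $t=0$, so we can argue by comparison.

The function $\ut^F_sh$ is non-negative and vanishes on $F$, so the integrand in~\eqref{eq:exitup} is non-negative. Let $U$ be the right-hand side of~\eqref{eq:exitup}; then $\urate U=\urate\,\ut^F_th$. On $F^c$, $U'$ equals this function plus the integrand. On $F$, $U'$ equals the integrand. So $U$ is a supersolution.

For~\eqref{eq:exitlow}, let $g(s)\coloneqq\urate v_F(s)(x)\geq0$ and let $k(t)$ be the integral. An integral of minima is at most the minimum of the integrals, so
\[
k'(t)=g(t)\ind{x}+\int_0^tg(s)\,\lrate\,\lt_{t-s}\ind{x}\,ds\leq g(t)\ind{x}+\lrate k(t).
\]
Also $v_F'+g\ind{x}\leq\urate v_F$. Indeed, equality holds on $F^c\cup\{x\}$, and $\urate v_F\geq0$ on $F$. By~\ref{R:mixed}, we get $(v_F+k)'\leq\urate v_F+\lrate k\leq\urate(v_F+k)$. So $v_F+k$ is a subsolution.

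For~\eqref{eq:exitexp}, let $\rho$ be the exponential factor and $w\coloneqq\rho(1-v_F)$. Then $\lrate w=-\rho\urate v_F$. On $F^c$, we have $w'=\rho'(1-v_F)-\rho\urate v_F\leq\lrate w$. On $F$, we have $w'=-\rho\gamma_F\leq\lrate w$. So $-w$ is a supersolution, and $\ut_t(-\ind{F})\leq-w(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ergodic}]
The limit in~(ii) exists by Theorem~\ref{theo:convergence}. By~\eqref{eq:exitexp}, a set that satisfies~(iii) also satisfies~(ii).

(i)$\Rightarrow$(ii). Choose a finite $G$ with $\uE_\infty(\ind{G^c})\leq1/2$, and let $F_0\coloneqq\{y\in G\colon\uE_\infty(\ind{y})>0\}$. By subadditivity, $\uE_\infty(\ind{F_0^c})\leq1/2$, so $F_0$ is non-empty. By~\ref{T:reach}, each state of $F_0$ is upper reachable from every state. Hence $F_0$ lies in a connected finite set $F$, and $\lE_\infty(\ind{F})\geq1/2$.

(ii)$\Rightarrow$(iii), for the same $F$. Let $\beta>0$ be the infimum in~(ii), and let $\psi\coloneqq\lim_tv_F(t)$. By~\eqref{eq:exitlow}, $v_F(t)\leq\ut_t\ind{F^c}$, so $\psi\leq(1-\beta)\ind{F^c}$. By~\ref{T:semi} and~\ref{T:tight}, $\psi=\ut^F_t\psi\leq(1-\beta)v_F(t)$. Letting $t\to\infty$ gives $\psi\leq(1-\beta)\psi$, so $\psi=0$.

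It remains to bound $m_F$. For each $y\in F$, replace $\QQ_y$ by its subset $\frac12Q^*(y,\cdot)+\frac12\QQ_y$, and let $\underline{S}_t$ be the lower semigroup of the resulting operator. Then $\underline{S}_t\geq\lt_t$ by comparison. The function $v_F$ is unchanged, and on $F$ the new upper rate operator maps $v_F(s)$ to at least $\frac12\urate v_F(s)$.

Fix $x\in F$ and let $p(t)\coloneqq\underline{S}_t\ind{x}\geq0$. We have $p'(t)(x)\geq-\lambda_xp(t)(x)$ and, for distinct $y,z\in F$,
\[
p'(t)(y)\geq-\lambda_yp(t)(y)+\tfrac12Q^*(y,z)\,p(t)(z).
\]
Since $F$ is connected, induction on the length of a path to $x$ shows that $p(t)>0$ on $F$ for all $t>0$. So $\underline{S}_1\ind{x}\geq\alpha\ind{F}$ for some $\alpha>0$. It follows that $\underline{S}_{t+1}\ind{x}\geq\alpha\underline{S}_t\ind{F}\geq\alpha\lt_t\ind{F}$, and therefore $\liminf_tp(t)(x)\geq\alpha\beta$.

Applying~\eqref{eq:exitlow} to the new operator and evaluating at $x$ gives
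\[
1\geq\frac12\int_0^t\urate v_F(s)(x)\,p(t-s)(x)\,ds.
\]
By Fatou's lemma, $\int_0^\infty\urate v_F(s)(x)\,ds\leq2/(\alpha\beta)$. Summing over $x\in F$ shows that $m_F<\infty$.

(iii)$\Rightarrow$(i). By~\ref{T:between} and~\eqref{eq:exitexp}, $T^{Q^*}_t\ind{F}\geq e^{-m_F}$ on $F$. By~\eqref{eq:classical}, some state of $F$ is therefore positive recurrent for $Q^*$. As $F$ is connected, it lies in a single positive recurrent class.

Fix $f\in\LX$. By Lemma~\ref{lem:class}, $u(t)\coloneqq\ut_tf$ converges on $F$ to a constant $a$. Given $\delta>0$, choose $t_0$ such that $\abs{u(t)-a}\leq\delta$ on $F$ for all $t\geq t_0$, and let
\[
U_\pm(t)\coloneqq a\pm\big(\delta+2\norm{f}\,v_F(t-t_0)\big).
\]
The inequalities $U_-\leq u\leq U_+$ hold at time $t_0$, and they hold on $F$ at all later times. On $F^c$, $U_+$ is a solution and $U_-$ is a subsolution. By comparison, the inequalities hold everywhere. Since $v_F(t)\to0$ and $\delta$ is arbitrary, $u(t)\to a$ on all of $\X$. By conjugacy, $\lt_tf$ also tends to a constant for every $f$.

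For finite $G\supseteq F$, we have $\ut^F_t\ind{G^c}\leq v_F(t)\to0$. So~\eqref{eq:exitup} gives
\[
\uE_\infty(\ind{G^c})\leq\int_0^\infty\max_{y\in F}\urate\,\ut^F_s\ind{G^c}(y)\,ds.
\]
By~\ref{R:max}, the integrand is at most $\gamma_F(s)$. By~\ref{T:tight} and~\ref{R:cont}, it tends to zero as $G$ increases to $\X$. Dominated convergence shows that $\lE_\infty$ is tight.

Finally, fix $x$ and $\delta>0$, and choose a finite $G$ with $\uE_\infty(\ind{G^c})<\delta$. For large $t$, also $\ut_t\ind{G^c}(x)<\delta$. By~\eqref{eq:tight}, replacing a function $0\leq f\leq1$ by $\ind{G}f$ then changes $\lt_tf(x)$ and $\lE_\infty(f)$ by at most $\delta$ each. The functions $\ind{G}f$ form a compact set, on which the $1$-Lipschitz maps $\lt_t(\cdot)(x)$ converge uniformly. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irreducible}]
Theorem~\ref{theo:ergodic} gives (a)$\Rightarrow$(b), and~\eqref{eq:exitexp} gives (b)$\Rightarrow$(c).

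Assume~(c). By~\ref{T:between} and~\eqref{eq:classical}, the irreducible matrix $Q^*$ is positive recurrent. By Lemma~\ref{lem:class}, $\lim_t\lt_t\ind{F}$ is constant on $\X$, and hence positive everywhere. Any connected finite superset of $F$ then satisfies Theorem~\ref{theo:ergodic}(ii), so (a) holds.

If (a) holds, then $\lE_\infty$ satisfies~(d) by~\ref{T:semi}. If $\lE$ satisfies~(d), choose a finite $F$ with $\lE(\ind{F})>0$. By continuity, $\lE(\lim_t\lt_t\ind{F})=\lE(\ind{F})>0$, which gives~(c). Continuity then also gives $\lE(f)=\lim_t\lE(\lt_tf)=\lE_\infty(f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kac}]
Let $p$ be the limit, which exists by Theorem~\ref{theo:convergence}. Equation~\eqref{eq:exitexp} gives $p\geq e^{-m}$. Evaluating~\eqref{eq:exitlow} at $o$ and using Fatou's lemma gives $1-p\geq pm$, with $0\cdot\infty=0$. This is the upper bound.

The upper bound is attained by the precise two-state chain that leaves $o$ at rate $m$ and returns at rate one. For the lower bound, take the states $o=0,1,\dots,K$. Let each $j\geq1$ jump to $j-1$ at rate one, and let $0$ jump to $K$ at any rate in $[0,m/K]$. If $\Gamma$ is a sum of $K$ independent unit exponentials, then $\gamma_{\{0\}}(t)=\frac mKP(\Gamma>t)$, so $m_{\{0\}}=m$. For $t\geq K$, use rate zero until time $t-K$ and rate $m/K$ afterwards. To be in $0$ at time $t$, the chain must either never leave or complete its first excursion in time. Hence
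\[
p\leq e^{-m}+\frac mK\int_0^KP(\Gamma\leq s)\,ds=e^{-m}+\frac mKE\big((K-\Gamma)^+\big)\leq e^{-m}+\frac{m}{\sqrt K}.
\]
Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
Let $N_t$ be Poisson with mean $t$. The set $F_n\coloneqq\{0,\dots,n\}$ is connected, and $v_{F_n}(t)(k)=P(N_t<k-n)$ for $k>n$. For $t>0$, this gives
\[
\gamma_{F_0}(t)\leq e^{-t}+\epsilon_{\lceil t/2\rceil}+\epsilon_1P(N_t<t/2).
\]
If $\sum_k\epsilon_k<\infty$, then $m_{F_0}<\infty$, and the ladder is ergodic by Corollary~\ref{cor:irreducible}.

Conversely, for $k=n+\lceil2t\rceil+1$, Markov's inequality gives $v_{F_n}(t)(k)\geq1/2$. Hence, for $n\geq1$,
\begin{equation}\label{eq:ladderlow}
m_{F_n}\geq\int_0^\infty\urate v_{F_n}(t)(0)\,dt\geq\frac14\sum_{k\geq n+2}\epsilon_k.
\end{equation}
If the ladder is ergodic, then $F_n$ satisfies Theorem~\ref{theo:ergodic}(ii) for large $n$. So $m_{F_n}<\infty$, and the series converges.

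Now let $\epsilon_k=1/(k\ln(k+1))$. Property~(a) is immediate. For $Q\in\QQ$ and $k\geq2$, we have $Q(0,k)=a_k\epsilon_k$, where $a_k\geq0$ and $\sum_ka_k\leq1$. So the state $0$, which is reached almost surely from everywhere, has a finite mean return time. The balance equations give $\pi(j)=\pi(0)\sum_{k\geq j}Q(0,k)$ for $j\geq1$. Therefore $\pi(\{j>n\})\leq\sup_{k>n}k\epsilon_k$, which is~(b). In particular, the irreducible matrix $Q^*$ is positive recurrent, so Lemma~\ref{lem:class} gives~(c). Since $\sum_k\epsilon_k=\infty$, the ladder is not ergodic, and Corollary~\ref{cor:irreducible} gives~(d).
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:drift}}

\begin{lemma}\label{lem:tail}
Let $A\subseteq\X$ and $V\colon\X\to[1,\infty)$ satisfy $\urate V\leq-\phi(V)$ on $A^c$. If $\tau\geq0$ and $0\leq h\leq\ind{A^c}\min\{1,V/r(\tau)\}$, then $\ut^A_th\leq V/r(\tau+t)$. In particular, $v_A(t)\leq V/r(t)$.
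\end{lemma}
\begin{proof}
Write $r$ for $r(\tau+t)$ and let $U(t)\coloneqq V/r$. At any state where $\ut^A_th>U(t)$, we are outside $A$ and $V<r$. Since $\phi(z)/z$ is non-increasing, we have there that
\[
U'=-\frac Vr\,\frac{\phi(r)}{r}\geq-\frac{\phi(V)}{r}\geq\urate U.
\]
The claim follows by comparison.
\end{proof}

The proof of the rate adapts the usual coupling argument with a Lyapunov function on the product space; see for instance~\cite{Hairer}. Here one copy of the chain is imprecise and the other follows $Q^*$.

\begin{proof}[Proof of Theorem~\ref{theo:drift}]
Choose $b>0$ such that $\urate V\leq-\phi(V)+b$ on $\X$, and such that $\sum_{y\neq x}q(y)V(y)\leq b$ for all $x\in F$ and $q\in\QQ_x$. By Lemma~\ref{lem:tail}, $v_F(t)\leq V/r(t)\to0$ and $\gamma_F(t)\leq b/r(t)$. So $\lrate$ is ergodic by Theorem~\ref{theo:ergodic}. Since $v_F(t)\to0$ and $F$ is connected, \ref{T:reach} for the stopped operator shows that every state of $F$ is upper reachable from every state.

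\emph{Step 1: a product chain.} On $\X^2$, define an upper transition rate operator by
\[
\urate_2\,g(x,y)\coloneqq\max_{q\in\QQ_x}q\cdot g(\cdot,y)+Q^*(y,\cdot)\cdot g(x,\cdot).
\]
The function $V_2(x,y)\coloneqq V(x)+V(y)$ is norm-like. Since $\phi$ is subadditive, $\urate_2V_2\leq-\phi(V_2)+2b$, so this operator is non-explosive. Let $\Delta$ be the diagonal of $\X^2$, and let $v_\Delta$ refer to $\urate_2$.

Fix $0\leq f\leq1$, and let $u(t)\coloneqq\ut_tf$ and $d(t)(x,y)\coloneqq u(t)(x)-u(t)(y)$. Then $d$ vanishes on $\Delta$, and
\[
d'(x,y)=\urate u(x)-\urate u(y)\leq\urate u(x)-Q^*u(y)=\urate_2\,d(x,y).
\]
By comparison,
\begin{equation}\label{eq:coupling}
u(t)(x)-u(t)(y)\leq v_\Delta(t)(x,y).
\end{equation}

\emph{Step 2: the diagonal cannot be avoided with certainty.} The limit $\psi\coloneqq\lim_tv_\Delta(t)$ is fixed by the stopped semigroup, so $\urate_2\psi=0$ outside $\Delta$. Suppose that $Z\coloneqq\{\psi=1\}$ is non-empty, and choose $(x,y)\in Z$ with $V(x)$ minimal. At any point of $Z$, both terms of $\urate_2\psi$ are non-positive, so both vanish.

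From the second term, we infer that $(x,y')\in Z$ for every $y'$ that is upper reachable from $y$. As $Z$ is disjoint from $\Delta$, this forces $x\notin F$. From the first term, we obtain a row $q\in\QQ_x$ that jumps only to states $x'$ with $(x',y)\in Z$. By minimality, $q\cdot V\geq0$. This contradicts $\urate V(x)\leq-\phi(V(x))$. So $\psi<1$ everywhere.

\emph{Step 3: drift towards the diagonal.} Since~\eqref{eq:dini} is finite, $\phi$ is unbounded. Hence $K\coloneqq\{\phi(V_2)<4b\}$ is finite, and
\[
\urate_2V_2\leq-\tfrac12\phi(V_2)+2b\ind{K}.
\]
By Step~2, there are $s_0,\alpha>0$ with $v_\Delta(s_0)\leq1-\alpha$ on $K$. Let $\chi\coloneqq\int_0^{s_0}v_\Delta(s)\,ds$. Outside $\Delta$,
\[
\urate_2\,\chi\leq\int_0^{s_0}\urate_2\,v_\Delta(s)\,ds=v_\Delta(s_0)-1\leq-\alpha\ind{K}.
\]
The function $\widetilde V\coloneqq V_2+(2b/\alpha)\chi$ lies between $V_2$ and $C_1V_2$, where $C_1\coloneqq1+2bs_0/\alpha$. With $\kappa\coloneqq1/(2C_1)$, we find that, outside $\Delta$,
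\[
\urate_2\widetilde V\leq-\tfrac12\phi(V_2)\leq-\kappa\phi(\widetilde V).
\]
Lemma~\ref{lem:tail}, applied to $\kappa\phi$, gives $v_\Delta(t)\leq C_1V_2/r(\kappa t)$. By~\eqref{eq:coupling} and symmetry,
\begin{equation}\label{eq:flat}
\abs{u(t)(x)-u(t)(y)}\leq C_1\frac{V(x)}{r(\kappa t)}+C_1h(y),
\qquad\text{where }h\coloneqq\min\Big\{1,\frac{V}{r(\kappa t)}\Big\}.
\end{equation}

\emph{Step 4: comparison with the limit.} By~\ref{T:semi}, $\uE_\infty(f)=\uE_\infty(u(t))$. So~\eqref{eq:tight} and~\eqref{eq:flat} give
\[
\abs{u(t)(x)-\uE_\infty(f)}\leq C_1\frac{V(x)}{r(\kappa t)}+C_1\uE_\infty(h).
\]
By Lemma~\ref{lem:tail}, $\ut^F_s(\ind{F^c}h)\leq V/r(\kappa t+s)$. Inserting this in~\eqref{eq:exitup} and taking the limit yields
\[
\uE_\infty(h)\leq\max_Fh+\uE_\infty(\ind{F^c}h)\leq\frac{\max_FV}{r(\kappa t)}+b\int_{\kappa t}^\infty\frac{ds}{r(s)}.
\]
Since $V\geq1$, replacing $f$ by $1-f$ now gives~\eqref{eq:rate}.
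\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In both cases, the non-increasing function $r'/r=\phi(r)/r$ tends to zero. Otherwise $r$ would grow exponentially, which contradicts either hypothesis. So for large $j$ we have $r(2j)\leq2r(2j-2)$, and hence $\phi(r(2j))\leq2\phi(r(2j-2))$.

Take the ladder with $\epsilon_k\coloneqq1/r(2k)$, and let $V(j)\coloneqq r(2j)$. Then $\urate V(0)\leq V(1)+1$ and, for large $j$,
\[
\urate V(j)=r(2j-2)-r(2j)\leq-2\phi(r(2j-2))\leq-\phi(V(j)).
\]
So this ladder has $\phi$-drift, with $F=\{0,\dots,n\}$ for some $n$. If~\eqref{eq:dini} is infinite, then $\sum_k\epsilon_k=\infty$, and the ladder is not ergodic by Proposition~\ref{prop:ladder}.

Now assume that~\eqref{eq:dini} is finite and that $r(2t)\leq Dr(t)$ for all $t$. The ladder is ergodic, and we saw in the proof of Proposition~\ref{prop:ladder} that $m_{\{0\}}<\infty$. So $p\coloneqq\lE_\infty(\ind{0})>0$ by Proposition~\ref{prop:kac}.

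For $n\geq2$, let $f\coloneqq\ind{\{j>n\}}$ and $\Sigma_n\coloneqq\sum_{k\geq n+2}\epsilon_k$. Since $f+t\epsilon_n$ is a supersolution, $\ut_tf(0)\leq t\epsilon_n$. By~\eqref{eq:exitlow}, Fatou's lemma and~\eqref{eq:ladderlow}, $\uE_\infty(f)\geq p\Sigma_n/4$. Furthermore, $\Sigma_n\geq(n-1)\epsilon_{2n}\geq n\epsilon_n/(2D)$. For $t\geq1$ and $n\coloneqq\lceil16Dt/p\rceil$, it follows that $t\epsilon_n\leq p\Sigma_n/8$, and so
\[
\uE_\infty(f)-\ut_tf(0)\geq\frac p8\Sigma_n\geq\frac p{16}\int_{2n+4}^\infty\frac{ds}{r(s)}.
\]
As $2n+4$ is at most a constant times $t$, repeated use of $r(2s)\leq Dr(s)$ bounds the last integral below by a constant times $\int_t^\infty ds/r(s)$. Passing to $1-f$ completes the proof.
\end{proof}

\end{document}
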